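\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\Baire}{\IN^\IN}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Inf}{\mathrm{inf}}
\newcommand{\correct}{\mathrm{correct}}
\newcommand{\proc}{\mathrm{proc}}
\newcommand{\anti}{\neg\Omega}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\title{The Weakest Non-Trivial Failure Detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guerraoui, Herlihy, Kuznetsov, Lynch and Newport asked which information about crashes is sufficient to circumvent some impossibility in asynchronous shared memory and necessary to circumvent all of them. Answers were known for restricted classes of failure detectors. We settle the question for wait-free systems with deterministic shared objects. Among the failure detectors and problems with Borel specifications, a weakest non-trivial failure detector exists if and only if the objects solve consensus, and in this case it is anti-$\Omega$. For read/write memory the answer is negative for every positive bound on the number of crashes, and there is not even a minimal non-trivial failure detector. The negative results rest on a failure detector that refers to its own specification, and the positive results on the determinacy of a game. We also prove that anti-$\Omega$ is weakest, for arbitrary deterministic objects, among the non-trivial detectors that return only finitely many values in each run. If all definability requirements are dropped, then the answer for systems with consensus is negative under the axiom of choice and positive under the axiom of determinacy.
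\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many problems cannot be solved by asynchronous processes that may crash. Chandra and Toueg~\cite{CT96} introduced {\em failure detectors}, which are oracles that give hints about crashes, to measure what is missing. For instance, the leader oracle $\Omega$ is the weakest failure detector for consensus~\cite{CHT96}, and every problem that can be solved with a failure detector has a weakest one~\cite{JT08}. This article concerns the lower end of the resulting order.

A failure detector is {\em non-trivial} if it solves some problem that cannot be solved without a failure detector. The following question is the subject of the article ``On the weakest failure detector ever''~\cite{GHKLN09}.

\begin{question}[Guerraoui, Herlihy, Kuznetsov, Lynch and Newport 2007]
\label{question}
Is there a non-trivial failure detector that is weaker than every non-trivial failure detector, and if so, which one is it?
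\end{question}

These authors gave an answer for {\em stable} detectors, whose output is eventually one fixed value at all correct processes. The weakest non-trivial one is their detector $\Upsilon$. Zieli\'nski~\cite{Zie07} gave an answer for {\em eventual} detectors, which are specified by the values that they return infinitely often. Here the weakest one is {\em anti-$\Omega$}. It returns process identifiers, and it guarantees that some correct process is returned only finitely often.

Further results make anti-$\Omega$ the natural candidate for a general answer. It is the weakest failure detector for set agreement~\cite{Zie08}. Moreover, anti-$\Omega$ and its relatives $\anti_t$ are necessary for unsolvable decision tasks under weak termination~\cite{GK11} and in the model of external failure detection~\cite{DFGK15}. However, a problem in the sense of Question~\ref{question} can have infinitely many inputs and outputs and an arbitrary liveness condition. To our knowledge the question has remained open for general failure detectors and general problems.

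We show that the answer is determined by the shared objects. We consider $n\geq2$ processes, of which at most $t$ may crash, where $1\leq t\leq n-1$. The case $t=n-1$ is the {\em wait-free} case, and $\anti_{n-1}$ is anti-$\Omega$. Each query to a failure detector returns a finite amount of data. As is customary, the local computations of a process are not restricted. Unless we say otherwise, non-triviality refers to failure detectors and problems whose specifications are Borel sets. The precise definitions are in section~\ref{sec:model}. Our main result combines Theorems~\ref{thm:diagonal} and~\ref{thm:consensus} with Fact~\ref{fact:weak}.

\begin{theorem}[Dichotomy]
\label{thm:main}
Let $\OO$ be a countable set of deterministic object types that includes registers. In the wait-free case the following are equivalent:
\begin{enumerate}
\item There is a weakest non-trivial failure detector over $\OO$.
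\item Anti-$\Omega$ is a weakest non-trivial failure detector over $\OO$.
\item $\OO$ solves consensus among $n$ processes.
\end{enumerate}
\end{theorem}

Thus anti-$\Omega$ answers Question~\ref{question} for compare-and-swap, whereas no detector does so for test-and-set or queues if $n\geq3$ (see~\cite{Her91} for the consensus numbers). For the basic model of read/write registers we obtain a stronger conclusion (see Theorem~\ref{thm:diagonal} and Corollary~\ref{cor:minimal}).

\begin{theorem}[Read/write memory]
\label{thm:registers}
Consider read/write memory and any $t$ with $1\leq t\leq n-1$.
\begin{enumerate}
\item For every countable set of unsolvable Borel problems there is a non-trivial failure detector that solves none of them.
\item For every non-trivial failure detector there is a strictly weaker non-trivial one.
\end{enumerate}
\end{theorem}

The detectors that we construct return infinitely many different values in a single run. This cannot be avoided. We call a detector {\em finitary} if every run sees only finitely many of its values. All stable detectors and all detectors with a finite range are finitary, whatever safety conditions they impose. For these we prove the following without any definability assumption (see Theorem~\ref{thm:finitary}).

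\begin{theorem}[Finitary detectors]
For all $\OO$ and $t$ as above, $\anti_t$ is a weakest non-trivial finitary failure detector.
\end{theorem}

Finally, the restriction to Borel specifications in Theorem~\ref{thm:main} cannot simply be omitted. The axiom of choice excludes a weakest detector in every system once arbitrary specifications are admitted (see Theorem~\ref{thm:choice}). Table~\ref{table} collects the answers.

\begin{table}[htb]
\begin{tabular}{l|ccc}
 & finitary & Borel & arbitrary\\\hline
$\OO$ solves consensus & $\anti_t$ & $\anti_t$ & none\\
$\OO$ does not solve weak consensus & $\anti_t$ & none & none
\end{tabular}
\medskip
\caption{The weakest non-trivial detector in $\mathsf{ZFC}$. In the wait-free case the two rows cover all $\OO$.}
\label{table}
\end{table}

Several of our tools come from earlier work. The graph of failure detector samples is due to Chandra, Hadzilacos and Toueg~\cite{CHT96}. For eventual detectors, Zieli\'nski~\cite{Zie07} described implementability by a game and by the order in which processes were last heard from. Sections~\ref{sec:game} and~\ref{sec:finitary} extend these two ideas. Brattka~\cite{Bra23} used winning strategies of the first player in a Wadge game to obtain reductions from a least unsolvable problem in the Weihrauch lattice, and Bernstein sets to prevent such reductions. We apply both techniques to distributed algorithms.

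The article is organized as follows. Section~\ref{sec:model} fixes the model. Section~\ref{sec:diagonal} contains the negative results, and section~\ref{sec:game} the positive result for systems with consensus. Finitary detectors are treated in section~\ref{sec:finitary} and arbitrary specifications in section~\ref{sec:choice}. Section~\ref{sec:conclusions} describes what is left open. We work in $\mathsf{ZFC}$, except in Corollary~\ref{cor:AD}, and we refer to~\cite{Kec95} for descriptive set theory.

\section{Problems and Failure Detectors}
\label{sec:model}

Let $\Pi:=\{1,\dots,n\}$ be the set of processes and let $\EE:=\{C\subseteq\Pi:|C|\geq n-t\}$ be the family of possible sets of correct processes. The numbers $n$ and $t$ are fixed from now on. If each entry of an infinite sequence $s$ belongs to a process, then $\Inf(s)$ denotes the set of processes with infinitely many entries. All finite data are tacitly coded by natural numbers.

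A {\em deterministic object type} has countable sets of states, operations and responses, and a function that assigns a response and a new state to each state and operation. A {\em memory} $\OO$ is a countable set of such types that contains the read/write register with values in $\IN$.

An {\em algorithm} over $\OO$ consists of countably many objects with types in $\OO$, their initial states, and a deterministic automaton with countably many states for each process. In every state the automaton prescribes a {\em step} of one of four kinds: it applies an operation to an object, queries the failure detector, receives an input, or emits an output. An {\em execution} is an infinite sequence $\alpha$ of steps that obeys the automata and the object types and satisfies $\Inf(\alpha)\in\EE$. The inputs and the answers to queries in an execution are arbitrary natural numbers.

The input and output steps are called {\em events}. The {\em trace} of $\alpha$ is the pair $(\Inf(\alpha),e)$, where $e$ is the finite or infinite sequence of its events. We pad finite sequences with a blank symbol, so that traces become points of a Polish space.

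\begin{definition}[Problems]
\label{def:problem}
A {\em problem} is a set $P$ of traces such that, for $(C,e)\in P$ and $i\notin C$, each of the following changes of $e$ yields a trace in $P$:
\begin{enumerate}
\item the last event of $i$, if it is an output, is deleted or moved to a later position,
\item an input of $i$ is inserted somewhere after all events of $i$.
\end{enumerate}
We call $P$ {\em solvable} over $\OO$ if there is an algorithm over $\OO$ without queries all of whose executions have their trace in $P$.
\end{definition}

The two conditions say that the last reply of a crashing process may be late or lost, and that its last request may remain without effect. They hold for the usual decision tasks and for linearizable objects. The only argument that relies on them is the proof of Proposition~\ref{prop:II}.

A {\em failure pattern} is a map $F:\IN\to2^\Pi$ with $F(k)\subseteq F(k+1)$ such that the set $\correct(F):=\Pi\setminus\bigcup_kF(k)$ belongs to $\EE$. There are countably many failure patterns. A {\em history} is a map $H:\Pi\times\IN\to\IN$.

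\begin{definition}[Failure detectors]
A {\em failure detector} $\DD$ assigns a non-empty set $\DD(F)$ of histories to each failure pattern $F$. It is {\em Borel} if all these sets are Borel.

A {\em run} of an algorithm with $\DD$ consists of an execution $\alpha$, a pattern $F$ with $\correct(F)=\Inf(\alpha)$, a history $H\in\DD(F)$, and non-decreasing unbounded times for the steps of $\alpha$. If process $i$ takes a step at time $k$, then we require $i\notin F(k)$, and if this step is a query, then its answer has to be $H(i,k)$.

We say that $\DD$ {\em solves} $P$ over $\OO$ if there is an algorithm over $\OO$ all of whose runs with $\DD$ have their trace in $P$.
\end{definition}

\begin{definition}[Non-triviality]
A Borel failure detector is {\em non-trivial} over $\OO$ if it solves some Borel problem over $\OO$ that is not solvable over $\OO$. We call $\DD'$ {\em weaker} than $\DD$ over $\OO$ if $\DD$ solves every problem over $\OO$ that $\DD'$ solves over $\OO$.
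\end{definition}

Failure detectors are often compared by emulation instead~\cite{CHT96}. One says that $\DD$ {\em emulates} $\DD'$ if some algorithm maintains a local variable at each process such that, in every run with $\DD$ and pattern $F$, the values of these variables form a history in $\DD'(F)$. In this case $\DD'$ is weaker than $\DD$, since the emulation can be interleaved with any algorithm that uses $\DD'$. Our positive results provide emulations, and our negative results exclude even the weaker relation. Hence Theorem~\ref{thm:main} holds for either way of comparing detectors.

The detector $\anti_t$ returns sets of $n-t$ processes. Its histories are those in which some correct process is, from some time on, contained in no value at a correct process. It is clearly Borel.

\begin{proposition}
\label{prop:anti}
$\anti_t$ is non-trivial over every memory.
\end{proposition}
\begin{proof}
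Consider the Borel problem that requires that all outputs are sets of $n-t$ processes, that every correct process emits infinitely many outputs, and that some correct process belongs to only finitely many outputs. It is solved with $\anti_t$ by repeatedly emitting the answer to a query.

Suppose that an algorithm without queries solves it. We build an execution in phases, starting with any set $L_0$ of $n-t$ processes. In phase $k$ the processes in $L_k$ take steps in turn, until each of them has taken a step and an output has been emitted in this phase. The phase ends, since otherwise we would obtain an execution with only finitely many outputs. Let $L_{k+1}$ be an output emitted in phase $k$. At least $n-t$ processes take infinitely many steps. Each such process lies in infinitely many $L_k$ and hence in infinitely many outputs, which is a contradiction.
\end{proof}

We will mostly study a detector through the sequences of answers that it can give. A {\em letter} is a pair $(i,v)\in\Pi\times\IN$, and it belongs to process $i$.

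\begin{definition}[Sample sequences]
By $T(\DD)$ we denote the set of all sequences $s=(i_k,v_k)_{k\in\IN}$ of letters for which there are $F$, $H\in\DD(F)$ and unbounded times $h_0\leq h_1\leq\dots$ with
\[\Inf(s)=\correct(F),\quad i_k\notin F(h_k)\quad\text{and}\quad v_k=H(i_k,h_k)\quad\text{for all }k.\]
A sequence $s$ of letters {\em covers} an execution $\alpha$ if $\Inf(s)=\Inf(\alpha)$ and one can insert dummy queries into $\alpha$ such that
\begin{enumerate}
\item the real and dummy queries, each given by its process and answer, form $s$,
\item every other step is followed, at some later position, by a real or dummy query of the same process.
\end{enumerate}
\end{definition}

\begin{lemma}[Sampling]
\label{lem:sampling}
Let $s\in T(\DD)$.
\begin{enumerate}
\item Every subsequence $s'$ of $s$ with $\Inf(s')=\Inf(s)$ belongs to $T(\DD)$.
\item Every execution covered by $s$ is the execution of a run with $\DD$.
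\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we pass to a subsequence of the times. For (2) we give time $h_k$ to the $k$--th query, real or dummy, and we give every other step the time of the next query in the sequence. The process that takes such a step has not yet crashed, because it makes a query at the same or a later time. Then we remove the dummy queries.
\end{proof}

In {\em consensus} each process proposes a value, every correct process decides, and all decisions are equal to one previously proposed value. With registers it makes no difference whether the values are bits or natural numbers. In {\em weak consensus} the proposals and decisions are bits, every correct process decides, and all decisions in an execution are equal. Apart from this one only requires that each of the two bits is decided in some execution. We say that $\OO$ {\em solves} (weak) consensus if an algorithm over $\OO$ without queries does so for our fixed $n$ and $t$.

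\begin{fact}[Weak consensus]
\label{fact:weak}
\hfill
\begin{enumerate}
\item Registers do not solve weak consensus for any $t\geq1$~\cite{FLP85,LA87}.
\item If $t=n-1$, then a set of deterministic types that solves weak consensus together with registers also solves consensus together with registers~\cite{GK08}.
\end{enumerate}
\end{fact}

\section{Approximation Detectors and Self-Reference}
\label{sec:diagonal}

The detectors in this section let all processes approximate a common point of the Polish space $Y:=\Baire\times[0,1]^\IN$. An {\em approximation} of $(a,r)\in Y$ of {\em precision} $k$ is a tuple
\[(k,a(0),\dots,a(k-1),q_0,\dots,q_{k-1})\]
with rational numbers $q_m$ such that $|q_m-r_m|\leq2^{-k}$ for all $m<k$.

\begin{definition}[Approximation detectors]
Let $X=(X_C)_{C\in\EE}$ be a family of non-empty subsets of $Y$.
\begin{enumerate}
\item A history belongs to $\DD_X(F)$ if all its values are approximations of one point of $X_{\correct(F)}$, and the precision tends to infinity at each correct process.
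\item A trace $(C,e)$ belongs to $P_X$ if all its outputs are approximations of one point of $X_C$, and each process in $C$ emits outputs of unbounded precision.
\end{enumerate}
\end{definition}

The set $P_X$ is a problem, and $\DD_X$ solves it by repeatedly emitting the answer to a query. In both parts of the definition the point is uniquely determined. If the sets $X_C$ are Borel, then $\DD_X(F)$ and $P_X$ are therefore injective projections of Borel sets, and hence Borel~\cite[Theorem~15.1]{Kec95}. Since $P_X$ ignores inputs, an algorithm that solves it can be assumed to have no input steps: we replace them by reading a register that always holds $0$.

We now choose particular families $X$. For $C\in\EE$ let $Z_C\subseteq[0,1]^\IN$ be given by
\[Z_C:=\begin{cases}
\{r:r_m=0\text{ for almost all }m\}&\text{if }C=\Pi\setminus\{1\},\\
\{r:r_m=1\text{ for almost all }m\}&\text{if }C=\Pi\setminus\{2\},\\
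[0,1]^\IN&\text{otherwise.}
\end{cases}\]
For a Borel set $B\subseteq\Baire\times(0,1)$ with sections $B_a:=\{\theta:(a,\theta)\in B\}$ let
\[X_C:=\{(a,r)\in Y:r\in Z_C\text{ and }r_m\notin B_a\text{ for all }m\}.\]
These sets are Borel. They are non-empty, since $0,1\notin B_a$. We write $\DD^B$ and $P^B$ for the corresponding detector and problem. Thus $\DD^B$ gradually announces a label $a$, together with real numbers that avoid the set $B_a$.

The detector $\DD^B$ depends only on the set of correct processes. It also does not predict the future. Every finite part of a history can be continued for every failure pattern, because it constrains only finitely many $r_m$.

The next two propositions show that the strength of $\DD^B$ depends on whether $B$ has an empty section. The first uses the standard halving algorithm for approximate agreement (see~\cite{AW04}).

\begin{proposition}
\label{prop:empty}
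If $B_a=\emptyset$ for some $a$, then every problem that $\DD^B$ solves over $\OO$ is solvable over $\OO$.
\end{proposition}
\begin{proof}
It suffices to emulate $\DD^B$ with registers and without queries.

We first describe one {\em instance} of the halving algorithm. A process enters it with a value in $\{0,1\}$ and proceeds in rounds. Each round has a fresh register for each process. The process writes its value to its register and reads all registers of the round. Its new value is the midpoint of the least and the greatest value that it has read.

Let $I_k$ be the convex hull of the values that processes hold after $k$ rounds, and suppose that $I_k=[b,c]$. Let $z\in I_k$ be the first value written in round $k+1$. Every process that completes this round reads $z$, so its new value lies in $[(b+z)/2,(z+c)/2]$. Hence $I_{k+1}\subseteq I_k$, and $I_k$ has length at most $2^{-k}$. If some process completes all rounds, then the intervals have exactly one common point, the {\em limit} of the instance. If all processes that enter do so with the same value, then this value is the limit.

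The emulation uses instances $0,1,2,\dots$ and a counter register for each process. The local variables initially hold the approximation of precision $0$. In phase $k=1,2,\dots$ a process does the following.
\begin{enumerate}
\item It writes $k$ to its counter and reads the counters $c_1,c_2$ of processes $1,2$.
\item It enters instance $k-1$, with value $0$ if $c_1<c_2$ and with value $1$ otherwise.
\item For each $m<k$ it continues instance $m$ until it has completed $k$ rounds. Let $q_m$ be its resulting value.
\item It sets its variable to $(k,a(0),\dots,a(k-1),q_0,\dots,q_{k-1})$.
\end{enumerate}
Consider an execution with set $C$ of correct processes. A correct process completes all phases. So every instance $m$ has a limit $r_m$, and all values of the variables are approximations of $(a,r)$. If $C=\Pi\setminus\{1\}$, then the first counter is bounded and the second tends to infinity. Hence almost all instances are entered with value $0$ only. Likewise, if $C=\Pi\setminus\{2\}$, then almost all instances are entered with value $1$ only. Thus $r\in Z_C$ in all cases, and $B_a=\emptyset$ yields $(a,r)\in X_C$.
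\end{proof}

\begin{proposition}
\label{prop:nonempty}
Suppose that $\OO$ does not solve weak consensus. If $B_a\neq\emptyset$ for all $a$, then $P^B$ is not solvable over $\OO$.
\end{proposition}
\begin{proof}
Suppose that an algorithm $A$ without queries and inputs solves $P^B$. Each execution of $A$ determines a point $(a,r)$.

The label $a$ is the same for all executions. Otherwise there are $j,l\in\IN$ such that $a(j)=l$ holds in some executions and fails in others. The processes can then run $A$ and decide whether $a(j)=l$ as soon as they obtain an approximation of precision greater than $j$. This solves weak consensus.

Choose $\theta\in B_a$ for this label. Consider one execution with correct processes $\Pi\setminus\{1\}$ and one with correct processes $\Pi\setminus\{2\}$. For some $m$ we have $r_m=0$ in the first and $r_m=1$ in the second. Now let the processes run $A$. A process decides when it first obtains an approximation of precision $k>m$ with $|q_m-\theta|>2^{-k}$. It decides $1$ if $q_m>\theta$ and $0$ otherwise.

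In every execution we have $r_m\neq\theta$, so every correct process decides. A decision is $1$ if and only if $r_m>\theta$, so all decisions agree. Since $0<\theta<1$, the two chosen executions lead to different decisions. Again we have solved weak consensus, which is a contradiction.
\end{proof}

It remains to choose $B$. We read each label $a$ as the code of an algorithm, and we let $B_a$ consist of the witnesses for the failure of this algorithm when it uses $\DD^B$ itself. The circularity is resolved by the usual proof of the recursion theorem for a universal set (compare~\cite{Mos09}).

\begin{theorem}[Diagonalization]
\label{thm:diagonal}
Suppose that $\OO$ does not solve weak consensus, and let $P_0,P_1,\dots$ be Borel problems that are not solvable over $\OO$. Then there is a non-trivial failure detector over $\OO$ that solves none of them over $\OO$. In particular, there is no weakest non-trivial failure detector over $\OO$.
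\end{theorem}
\begin{proof}
An algorithm over $\OO$ is given by countably many table entries. So we can assign an algorithm $A_a$ to every $a\in\Baire$ such that $A_a$ depends only on $a(1),a(2),\dots$, every algorithm occurs, and the relation ``$\alpha$ is an execution of $A_a$'' is Borel.

Let $V\subseteq(\Baire)^4$ be a closed set such that every closed subset of $(\Baire)^3$ is a section $V_x$ of it~\cite[Theorem~22.3]{Kec95}. Let $\iota$ be a homeomorphism from $\Baire$ onto the irrational numbers in $(0,1)$. For $x\in\Baire$ we put
\[B(x):=\{(a,\iota(w)):(x,x,a,w)\in V\}.\]
The relation $(a,\theta)\in B(x)$ is Borel in $(x,a,\theta)$. Consider the set
\[M:=\{(x,a):\text{some run of $A_a$ with $\DD^{B(x)}$ has its trace outside of $P_{a(0)}$}\}.\]
Membership in $M$ asserts the existence of an execution, a failure pattern, a history, a sequence of times and a point of $Y$ that satisfy a Borel condition together with $x$ and $a$. Hence $M$ is analytic, and there is a closed set $G\subseteq(\Baire)^3$ with
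\[(x,a)\in M\iff(\exists w)\;(x,a,w)\in G.\]
Fix $x$ with $V_x=G$, and let $B:=B(x)$. For all $a$ we obtain
\[B_a\neq\emptyset\iff(\exists w)\;(x,a,w)\in G\iff A_a\text{ does not solve $P_{a(0)}$ with }\DD^B.\]

If $B_a$ were empty for some $a$, then $\DD^B$ would solve $P_{a(0)}$, and $P_{a(0)}$ would be solvable by Proposition~\ref{prop:empty}. So all sections of $B$ are non-empty. By the displayed equivalence no algorithm solves any $P_j$ with $\DD^B$. On the other hand, $\DD^B$ solves the Borel problem $P^B$, which is not solvable by Proposition~\ref{prop:nonempty}. Thus $\DD^B$ is non-trivial.

Finally, if $\DD$ is non-trivial, then we apply this to an unsolvable Borel problem that $\DD$ solves. Then $\DD$ is not weaker than the resulting detector.
\end{proof}

The theorem remains true if only computable algorithms are admitted. In this case we let $A_a$ be the algorithm with number $a(1)$ in a list of all computable algorithms. Whether $B_a$ is empty then depends only on $a(0)$ and $a(1)$. So Proposition~\ref{prop:empty} can be applied with a computable $a$, for which the emulation is computable.

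\begin{corollary}[No minimal detector]
\label{cor:minimal}
Suppose that $\OO$ does not solve weak consensus. Then for every non-trivial failure detector over $\OO$ there is a strictly weaker non-trivial one.
\end{corollary}
\begin{proof}
Let $\DD_0$ be Borel and solve the unsolvable Borel problem $P_0$. By Theorem~\ref{thm:diagonal} some Borel detector $\DD_1$ solves an unsolvable Borel problem $P_1$, but does not solve $P_0$. The Borel detector
\[\DD(F):=\{2H:H\in\DD_0(F)\}\cup\{2H+1:H\in\DD_1(F)\}\]
is weaker than both $\DD_0$ and $\DD_1$. In particular, it does not solve $P_0$, and so it is strictly weaker than $\DD_0$.

Let $P$ be the Borel problem that requires that every correct process emits an output, that the first outputs of all processes are the same bit $b$, and that the removal of these first outputs leaves a trace in $P_b$. The detector $\DD$ solves $P$: a process emits the parity $b$ of an answer, and then it runs the algorithm for $P_b$.

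Suppose that $P$ is solvable. If both bits occur as $b$, then we obtain weak consensus. To see this, fix an execution for each bit, and let every process use its proposal to select one of its two sequences of inputs. So $b$ is the same in all executions. But then $P_b$ is solvable, which is a contradiction.
\end{proof}

\section{The Sampling Game}
\label{sec:game}

The impossibility in Proposition~\ref{prop:nonempty} is caused by a lack of agreement. If consensus is available, then the processes can act as a single player, and we can describe the situation by a game of perfect information.

\begin{definition}[Sampling game]
Let $S$ be a set of infinite sequences of letters. In round $k$ of the game $G(S)$, player~I names a process $i_k$ and player~II replies with a number $v_k$. Player~II wins the play $s=(i_k,v_k)_{k\in\IN}$ if $\Inf(s)\notin\EE$ or $s\in S$. Otherwise player~I wins.
\end{definition}

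Player~I is a scheduler, and player~II tries to invent the answers of a detector. If the scheduler has a winning strategy, then we can confront this strategy with genuine answers. It must then either neglect a correct process or wait for a crashed one. In both cases its moves provide $\anti_t$.

\begin{proposition}[Player I]
\label{prop:I}
If $T(\DD)\subseteq S$ and player~I has a winning strategy in $G(S)$, then $\DD$ emulates $\anti_t$ using only registers.
\end{proposition}
\begin{proof}
Every process keeps a list of {\em samples} in a register. It repeatedly reads the lengths of all lists, queries $\DD$, and appends a sample that consists of the answer and these lengths. We write $u\prec u'$ if the lengths recorded in $u'$ show that $u$ had already been published. In this case the query of $u$ precedes that of $u'$. For every published sample $u$, every correct process eventually publishes a sample $u'\succ u$.

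Let $\sigma$ be the winning strategy, and fix a run with pattern $F$. We define a finite or infinite path $u_0\prec u_1\prec\dots$ of samples with answers $v_0,v_1,\dots$. Given $u_0,\dots,u_{k-1}$, let $i_k:=\sigma(v_0,\dots,v_{k-1})$. Let $u_k$ be the first sample in the list of $i_k$ with $u_{k-1}\prec u_k$, where this condition is void for $k=0$. The path ends if no such sample is ever published.

Lists only grow at their ends. So a process that applies the same rule to the lists it has read obtains an initial segment $u_0,\dots,u_{k-1}$ of this path, together with the next process $i_k$. Each process does this repeatedly. It sets its variable to the set of those $n-t$ processes whose last occurrences in the word
\[1,2,\dots,n,i_0,i_1,\dots,i_k\]
are latest. The initial value of the variable is any set of $n-t$ processes.

Suppose that the path is finite and that $u_k$ is its first missing element. Then $i_k$ is faulty. Eventually all correct processes permanently hold the same set, and this set contains $i_k$. It has at most $n-t-1$ correct members, so it omits a correct process.

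Suppose that the path is infinite. Then $s=(i_k,v_k)_k$ is a play according to $\sigma$, and hence $\Inf(s)\in\EE$ and $s\notin T(\DD)$. We have $\Inf(s)\subseteq\correct(F)$. If equality held, then the times of the queries would show that $s\in T(\DD)$. So some correct process lies outside of $\Inf(s)$. The segments computed by each correct process grow without bound, and $|\Inf(s)|\geq n-t$. Hence the variables of the correct processes are eventually always subsets of $\Inf(s)$.
\end{proof}

Given an algorithm $A$ and a problem $P$, we call a sequence $s$ of letters {\em good} if every execution of $A$ that is covered by $s$ has its trace in $P$. A strategy of player~II can be carried out on a common log, which we build with the helping rule of Herlihy's universal construction~\cite{Her91}.

\begin{proposition}[Player II]
\label{prop:II}
Suppose that $\OO$ solves consensus and that all members of $S$ are good for $A$ and $P$. If player~II has a winning strategy in $G(S)$, then $P$ is solvable over $\OO$.
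\end{proposition}
\begin{proof}
Let $\tau$ be the winning strategy. Every process fairly interleaves a simulation thread and a log thread.

The simulation thread of process $i$ treats the steps of $i$ in $A$ one at a time. If the next step is an input step, then the thread first receives the input. In any case it publishes a {\em request}, which consists of $i$, a serial number and a description of the step, by appending it to a list in a register. It waits until the log thread has found this request in the log, and then it completes the step. If it is an output step, then the output is emitted at this point.

The results of the other steps are read off the log. Let $i_k$ be the owner of entry $k$, and let $v_k:=\tau(i_0,\dots,i_k)$. If entry $k$ is a query, then its answer is $v_k$. If it is an operation, then its response is computed locally, by applying the logged operations in their order to the initial states of the objects of $A$.

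The log thread determines entry $k$ by the $k$--th instance of consensus. When it knows the entries $0,\dots,k-1$, it reads all lists until it finds a request that is not among these entries. It takes the first process with such a request in the cyclic order that starts with $(k\bmod n)+1$, and it proposes the earliest such request of this process. It keeps taking steps in all instances of consensus that it has started.

Fix an execution $\beta$ of this algorithm, and let $C:=\Inf(\beta)$. Once a correct process knows $k$ entries, it eventually has a published request that is not among them. So by induction all correct processes propose and decide in every instance, and the log is infinite. Moreover, every published request enters the log. Indeed, for all large $k$ the proposals for entry $k$ are based on reads that follow its publication, and for infinitely many $k$ its owner has priority. Consequently, $s:=(i_k,v_k)_k$ satisfies $\Inf(s)=C\in\EE$. Since $\tau$ is winning, $s$ is good.

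We arrange the logged steps into a sequence $\alpha$ by placing them at moments of $\beta$. The {\em moment of an entry} is the moment at which it is first decided by some process. These moments increase along the log.
\begin{itemize}
\item An operation or a query is placed at the moment of its entry.
\item An input is placed at the moment of its reception.
\item An output that is the last logged step of a faulty process is placed at the moment of its entry.
\item Any other output has been emitted, because its owner has published a later request. It is placed at the moment of its emission.
\end{itemize}
The steps of each process appear in the order of its automaton, and the operations appear in the order of the log. Hence $\alpha$ is an execution of $A$ with $\Inf(\alpha)=C$.

For each entry $k$ that is not a query, we insert the dummy query $(i_k,v_k)$ directly after the moment of this entry. Then the real and dummy queries form $s$. An output of the fourth kind is followed by the query at the next entry of its owner. Every other step that is not a query is followed by the dummy query at its own entry. So $s$ covers $\alpha$, and the trace of $\alpha$ belongs to $P$.

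The trace of $\beta$ differs from that of $\alpha$ only at faulty processes. The last logged step of such a process, if it is an output, is emitted later or not at all. In addition, the process may have received one further input for which it has not published a request. By Definition~\ref{def:problem} the trace of $\beta$ belongs to $P$.
\end{proof}

In general we only know that $T(\DD)$ is analytic and that the set of good sequences is coanalytic. To obtain a determined game we choose a set between the two.

\begin{theorem}[Systems with consensus]
\label{thm:consensus}
Suppose that $\OO$ solves consensus. Then every non-trivial failure detector over $\OO$ emulates $\anti_t$ using only registers. Hence $\anti_t$ is a weakest non-trivial failure detector over $\OO$.
\end{theorem}
\begin{proof}
Let $\DD$ be Borel, and let $A$ solve the unsolvable Borel problem $P$ with $\DD$. The set $T(\DD)$ is analytic by its definition. The set of sequences that are not good is analytic as well. It is defined by the existence of an execution with inserted dummy queries that satisfies a Borel condition. These two sets are disjoint by Lemma~\ref{lem:sampling}(2).

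Disjoint analytic sets are separated by a Borel set~\cite[Theorem~14.7]{Kec95}. So there is a Borel set $S\supseteq T(\DD)$ of good sequences. By Martin's theorem~\cite{Mar75}, every game on natural numbers with a Borel winning condition is determined. Player~II has no winning strategy in $G(S)$ by Proposition~\ref{prop:II}. Hence player~I has one, and Proposition~\ref{prop:I} yields the emulation. The last claim follows with Proposition~\ref{prop:anti}.
\end{proof}

This proves the implication from (3) to (2) in Theorem~\ref{thm:main}, and (2) trivially implies (1). The implication from (1) to (3) follows from Theorem~\ref{thm:diagonal} and Fact~\ref{fact:weak}(2). Theorem~\ref{thm:registers} follows from Theorem~\ref{thm:diagonal}, Corollary~\ref{cor:minimal} and Fact~\ref{fact:weak}(1).

\section{Finitary Failure Detectors}
\label{sec:finitary}

Consensus was only needed in order to carry out the strategy of player~II. For the following detectors the strategy can be simplified so much that registers suffice.

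\begin{definition}[Finitary detectors]
A failure detector $\DD$ is {\em finitary} if every sequence in $T(\DD)$ contains only finitely many different letters.
\end{definition}

The finite set of letters may depend on the sequence. For a set $\Gamma$ of letters, $\proc(\Gamma)$ denotes the set of processes that occur in it.

\begin{theorem}[Finitary detectors]
\label{thm:finitary}
Let $\DD$ be a finitary failure detector, not necessarily Borel, and let $\OO$ be any memory. Then $\DD$ emulates $\anti_t$ using only registers, or every problem that $\DD$ solves over $\OO$ is solvable over $\OO$.
\end{theorem}
\begin{proof}
Let $T:=T(\DD)$. Given $s\in T$, let $\Gamma$ be the finite set of letters that occur infinitely often in $s$. Let $u$ be a prefix of $s$ after which only letters from $\Gamma$ occur. By Lemma~\ref{lem:sampling}(1) we have
\[s\in\{us':s'\in\Gamma^\IN,\ \Inf(s')=\proc(\Gamma)\}\subseteq T.\]
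There are only countably many sets of this form, and they are Borel. So $T$ is Borel, and $G(T)$ is determined. If player~I has a winning strategy, then Proposition~\ref{prop:I} applies. We therefore assume that player~II has a winning strategy $\tau$.

For $\rho\in\Pi^*$ and $C\in\EE$, let $\Lambda(\rho,C)$ be the set of letters that can occur after the first $|\rho|$ rounds, if player~I starts with $\rho$ and continues within $C$, while player~II follows $\tau$. Then $\proc(\Lambda(\rho,C))=C$ and
\begin{equation}
\label{eq:monotone}
\Lambda(\rho\pi,C')\subseteq\Lambda(\rho,C)\quad\text{for }\pi\in C^*\text{ and }C'\subseteq C.
\end{equation}
Some set $\Lambda(\rho,\Pi)$ is finite. Otherwise player~I could alternate between forcing a new letter and naming all processes, and the resulting play would be a member of $T$ with infinitely many different letters.

We call $(\rho,C)$ {\em settled} if $\Lambda(\rho,C)$ is finite and equal to $\Lambda(\rho\pi,C)$ for all $\pi\in C^*$. If $\Lambda(\rho,C)$ is finite, then by \eqref{eq:monotone} there is $\pi\in C^*$ such that $(\rho\pi,C)$ is settled. If $(\rho,C)$ is settled, then player~I can continue $\rho$ within $C$ such that every letter in $\Lambda(\rho,C)$ occurs infinitely often. This play belongs to $T$.

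Fix a settled pair $(\rho_0,\Pi)$ and let $\Lambda:=\Lambda(\rho_0,\Pi)$. We call a set $\Gamma\subseteq\Lambda$ {\em safe} if $us\in T$ for all $u\in\Lambda^*$ and all $s\in\Gamma^\IN$ with $\Inf(s)=\proc(\Gamma)$. For each of the finitely many unsafe sets $\Gamma$ we choose a counterexample $u_\Gamma s_\Gamma\notin T$. Since $(\rho_0,\Pi)$ is settled, $\rho_0$ has an extension $\rho_1$ along which the play contains every word $u_\Gamma$ as a subsequence.

We claim that $\Gamma:=\Lambda(\rho,C)$ is safe whenever $\rho$ extends $\rho_1$ and $(\rho,C)$ is settled. To see this, continue $\rho$ within $C$ to a play in $T$ in which every letter of $\Gamma$ occurs infinitely often. If $\Gamma$ were unsafe, then $u_\Gamma s_\Gamma$ would be a subsequence of this play, and both would have $C$ as their set of infinitely occurring processes. This contradicts Lemma~\ref{lem:sampling}(1).

For each word $d$ of at most $t$ distinct processes, let $C_d\in\EE$ be the set of the remaining processes. We define settled pairs $(\rho_d,C_d)$ by induction on the length of $d$. For the empty word we take $(\rho_1,\Pi)$. For the word $dj$ we extend $\rho_d$ by a word over $C_{dj}$ to a settled pair $(\rho_{dj},C_{dj})$. The sets $\Gamma_d:=\Lambda(\rho_d,C_d)$ are safe, and they satisfy $\proc(\Gamma_d)=C_d$ and $\Gamma_{dj}\subseteq\Gamma_d$.

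Now let $A$ solve a problem $P$ with $\DD$. By adding queries whose answers are ignored, we can assume that every correct process makes infinitely many queries. We replace each query of process $i$ by the following procedure. The process increments its own counter register and reads all counters. It sorts the other processes by increasing counter, with ties broken by identifier. It lets $d'$ be the word of the first $t$ of them, and it takes the least $v$ with $(i,v)\in\Gamma_{d'}$ as the answer.

An execution of the new algorithm induces an execution $\alpha$ of $A$ with the same trace. Let $d$ list the faulty processes, sorted in the same way by their final counters. The counters of the correct processes tend to infinity. So all but finitely many of the computed words $d'$ extend $d$. Hence the queries of $\alpha$ form a sequence $us$ with $u\in\Lambda^*$, $s\in\Gamma_d^\IN$ and $\Inf(s)=C_d$.

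We choose $u$ so long that its last query follows all steps of faulty processes. Directly after it we insert one dummy query for each faulty process, with a letter from $\Lambda$. The resulting sequence covers $\alpha$, and it belongs to $T$ because $\Gamma_d$ is safe. By Lemma~\ref{lem:sampling}(2) the trace of $\alpha$ belongs to $P$. Thus $P$ is solvable.
\end{proof}

\section{Arbitrary Specifications}
\label{sec:choice}

We now admit failure detectors and problems that are not Borel. For systems with consensus, the answer to Question~\ref{question} then depends on the underlying set theory. The axiom of determinacy $\mathsf{AD}$ asserts that all games on natural numbers are determined, and $\mathsf{DC}$ denotes dependent choice.

\begin{corollary}[Determinacy]
\label{cor:AD}
Assume $\mathsf{ZF}+\mathsf{DC}+\mathsf{AD}$, and suppose that $\OO$ solves consensus. Then every failure detector that solves an unsolvable problem over $\OO$ emulates $\anti_t$.
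\end{corollary}
\begin{proof}
The game $G(T(\DD))$ is determined, and all members of $T(\DD)$ are good by Lemma~\ref{lem:sampling}(2). So the claim follows from Propositions~\ref{prop:I} and~\ref{prop:II}, whose proofs do not use the axiom of choice.
\end{proof}

With the axiom of choice we obtain the opposite answer, by a variant of the construction of a Bernstein set~\cite[8.24]{Kec95}.

\begin{theorem}[Choice]
\label{thm:choice}
Let $\OO$ be any memory, and let $P$ be any problem that is not solvable over $\OO$. Then there is a failure detector that solves some unsolvable problem over $\OO$, but does not solve $P$ over $\OO$.
\end{theorem}
\begin{proof}
We construct pairwise disjoint sets $X_C\subseteq Y$ for $C\in\EE$. We list all algorithms over $\OO$, and all pairs $(K,C)$ of an uncountable compact set $K\subseteq Y$ and a set $C\in\EE$, in one sequence of length $2^{\aleph_0}$. At each stage we put one previously unused point into one of the sets. So fewer than $2^{\aleph_0}$ points have been used before any stage.

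At the stage of $(K,C)$ we put an unused point of $K$ into $X_C$. This is possible because $K$ has cardinality $2^{\aleph_0}$.

At the stage of an algorithm $A$ we take an unused point $y\in Y$, and for each $k$ an approximation $y_k$ of $y$ of precision $k$. If every process answers its own $k$--th query by $y_k$, then $A$ becomes an algorithm without queries, which does not solve $P$. So $A$ has an execution $\alpha$ with these answers whose trace lies outside of $P$. We put $y$ into $X_{\Inf(\alpha)}$.

The resulting detector $\DD_X$ does not solve $P$, because each such $\alpha$ is the execution of a run with $\DD_X$. Indeed, we let step $h$ take place at time $h$, and we let the faulty processes crash after their last steps. We define $H(i,h)$ to be the answer in step $h$ if this step is a query of $i$, and to be $y_h$ otherwise.

It remains to show that $P_X$ is not solvable. Suppose that an algorithm without queries and inputs solves it. An execution of this algorithm is determined by its schedule $\pi\in\Pi^\IN$. The schedules with $\Inf(\pi)=\Pi$ form a dense $G_\delta$ set $R$, and the map $g:R\to X_\Pi$ that gives the approximated point is continuous.

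An uncountable analytic set contains an uncountable compact set~\cite[Theorem~29.1]{Kec95}. Every such compact set meets $X_C$ for $C:=\Pi\setminus\{1\}$, and $X_C$ is disjoint from $X_\Pi$. So $g(R)$ is countable. The fibers of $g$ are closed in $R$. By the Baire category theorem there are $\rho\in\Pi^*$ and $y\in X_\Pi$ such that $g(\pi)=y$ for all $\pi\in R$ that extend $\rho$.

Now extend $\rho$ to a schedule $\pi$ with $\Inf(\pi)=C$. Every finite prefix of $\pi$ is also a prefix of a member of $R$ that extends $\rho$. Hence all outputs along $\pi$ are approximations of $y$. This implies $y\in X_C$, which contradicts the disjointness of $X_C$ and $X_\Pi$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

For wait-free systems with deterministic objects and Borel specifications, the answer to Question~\ref{question} is positive exactly if consensus is solvable. A detector that circumvents an impossibility which persists in the presence of consensus provides anti-$\Omega$. Without consensus there are further impossibilities, and every detector that circumvents one of them can be strictly weakened without becoming trivial. Finitary detectors cannot exhibit this phenomenon, which explains why the earlier answers for restricted classes were positive.

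Our results leave two natural extensions open. First, for $t<n-1$ we have not treated memories that solve weak consensus but not consensus, if such memories exist. Second, there are non-deterministic types that solve weak consensus for any number of processes without solving consensus for two~\cite{GK08}. Neither of our two main arguments applies to them.

\begin{question}
For which sets of non-deterministic object types is there a weakest non-trivial failure detector?
\end{question}

\end{document}
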